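\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\pf}{\noindent Proof: }
\newcommand{\eop}{$\blacksquare$\medskip}

\begin{document}

\title{The Decision Problem for the Logic of Partitions:\\
Undecidability and Finite Countermodels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ellerman's logic of partitions interprets join, meet, implication, and nand as
operations on the partitions of a set. Ellerman asked whether it is decidable
and whether it has the finite model property. Both answers are negative. The
partition tautologies form a $\Pi^1_1$-complete set, already in three
variables, so no effective proof system is both correct and complete for them.
This result is sharp. If any one of the four connectives is omitted, or if only
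two variables are used, then the logic is decidable and has the finite model
property. The logic of join, meet, and implication is EXPTIME-complete.
\end{abstract}

\tableofcontents

\section{Introduction to the decision problem}

\subsection{The question of finite proofs and finite countermodels}

In the logic of partitions (Ellerman 2010), formulas are built from variables
and the constants $0$ and $1$ by the join $\vee$, the meet $\wedge$, the
implication $\Rightarrow$, and the nand $\mid$. A \textit{model} assigns to the
variables partitions on a universe $U$ with at least two elements. It is a
\textit{countermodel} for $\varphi$ if $\varphi$ does not evaluate to the
discrete partition $1$. A formula without countermodels is a \textit{partition
tautology}.

Ellerman's main results are correctness and completeness theorems for a tableau
system. An open branch of a tableau may be infinite, and he left two questions
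open. Does every non-tautology have a finite countermodel (the \textit{finite
model property})? Is the set of tautologies decidable? We know of no earlier
answer to either. The following theorem answers them for every choice of
connectives among the four and every number of variables.

\begin{theorem}[Classification theorem]\label{main}
Fix a subset of $\{\vee,\wedge,\Rightarrow,\mid\}$ and a number $n\leq\omega$.
Consider the formulas built with these connectives from $n$ variables and the
constants.
\begin{enumerate}
\item If all four connectives are present and $n\geq3$, then the set of
tautologies is $\Pi^1_1$-complete, while the set of formulas valid on all
finite universes is $\Pi^0_1$-complete. In particular, the finite model
property fails.
\item In every other case, each non-tautology has a finite countermodel whose
size is bounded by a computable function of the formula. In particular, the set
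of tautologies is decidable.
\item For the connectives $\vee,\wedge,\Rightarrow$ and $n\geq3$, the set of
tautologies is EXPTIME-complete.
\end{enumerate}
\end{theorem}

Part 1 also corrects the assertion in Ellerman (2010) that finite tableaus
suffice; see Section \ref{tableaus}. Section 2 proves part 1 and the lower
bound in part 3. Section 3 proves the rest.

\subsection{Partition operations on equivalence relations}

Our arguments concern blocks, so we identify a partition with its equivalence
relation (its indit set). This reverses the order. To avoid confusion we use
separate symbols, and we call formulas \textit{terms} when they are written in
these symbols. Let $s$ and $t$ be the equivalence relations of $\sigma$ and
$\tau$.

\begin{center}
\begin{tabular}{|c|c|l|}\hline
Partition & Relation & Description\\\hline\hline
$1$ & $\Delta$ & equality\\\hline
$0$ & $\nabla$ & $U\times U$\\\hline
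$\sigma\vee\tau$ & $s\cap t$ & intersection\\\hline
$\sigma\wedge\tau$ & $s+t$ & generated by $s\cup t$\\\hline
$\tau\Rightarrow\sigma$ & $s-t$ & generated by $s\setminus t$\\\hline
$\sigma\mid\tau$ & $N(s,t)$ & generated by $\nabla\setminus(s\cup t)$\\\hline
\end{tabular}

\smallskip
Dictionary between partitions and equivalence relations
\end{center}

Thus a countermodel for a term is a model in which its value is not $\Delta$.
We write $t$ or $t^U$ for the value of a term $t$, and $[x]_t$ for the block of
$x$. The set-of-blocks description of the implication (Ellerman 2010,
Section 1.7) reads
\begin{equation}\label{imp}
[x]_{s-t}=
\begin{cases}
\{x\} & \text{if }[x]_s\subseteq[x]_t,\\
[x]_s & \text{otherwise.}
\end{cases}
\end{equation}
To \textit{discretize} a block is to replace it by its singletons. An
equivalence relation is \textit{modular} if it has at most one non-singleton
block.

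\subsection{Values of the nand operation}

The blocks of $N(s,t)$ are the components of the \textit{nand graph}, in which
two points are adjacent if both $s$ and $t$ distinguish them. If $s$ or $t$ is
$\nabla$, then $N(s,t)=\Delta$.

Now let $s,t\neq\nabla$. The pair is a \textit{cross} if there are an $s$-block
$B$ and a $t$-block $B'$ with $B\cup B'=U$ and $B\cap B'\neq\emptyset$. Its
three \textit{parts} are the non-empty sets $B\cap B'$, $B\setminus B'$, and
$B'\setminus B$. The pair is a \textit{square} if $s$ and $t$ have two blocks
each and all four intersections of an $s$-block with a $t$-block are non-empty.
These four sets are then its \textit{parts}.

\begin{lemma}[Cross-or-square lemma]\label{cross}
Let $s,t\neq\nabla$. For a cross, $N(s,t)$ is modular, with non-singleton block
$U\setminus(B\cap B')$. For a square, it has two blocks, each a union of two
opposite parts. In all other cases $N(s,t)=\nabla$.
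\end{lemma}

\pf The first two statements are read off the nand graph. By the common-dits
theorem (Ellerman 2010, Section 1.8), the graph has an edge $xy$. A point
adjacent to neither $x$ nor $y$ lies in
\[
Z=[x]_s\cap[y]_t\quad\text{or}\quad Z'=[y]_s\cap[x]_t .
\]
Suppose that the set $Y\subseteq Z\cup Z'$ of points outside the component of
$x$ is non-empty. If $Y$ contains $z\in Z$ and $z'\in Z'$, then every point
outside $Y$, being adjacent to neither of them, lies in $[x]_{s\cap t}$ or
$[y]_{s\cap t}$. This gives a square. Otherwise we may assume $Y\subseteq Z$.
Then any $z\in Y$ is isolated, so $[z]_s\cup[z]_t=U$ and we have a cross. \eop

The nand is therefore controlled by the blocks of a few points. Suppose that
$Q\subseteq U$, that $X$ is a set containing $Q$, and that $f:X\to U$ satisfies
$f^{-1}(q)=\{q\}$ for all $q\in Q$. An equivalence relation $t'$ on $X$
\textit{matches} an equivalence relation $t$ on $U$ if
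$[q]_{t'}=f^{-1}([q]_t)$ for all $q\in Q$.

\begin{lemma}[Marking lemma]\label{mark}
For any $s,t$ on $U$ there is a set $Q_0$ of at most eight points, meeting
every non-singleton block of $N(s,t)$, with the following property. If
$Q\supseteq Q_0$ and $s',t'$ match $s,t$, then the non-singleton blocks of
$N(s',t')$ are exactly the inverse images of those of $N(s,t)$. In particular,
$N(s',t')$ matches $N(s,t)$.
\end{lemma}

\pf If $s$ or $t$ is $\nabla$, take any one point; then $s'$ or $t'$ is
$\nabla$. For a cross or a square, take one point in each part. Then $s',t'$ is
also a cross or a square, and its parts are the inverse images of the given
parts.

Otherwise the nand graph is connected. Use the notation of the previous proof.
Let $Q_0$ consist of $x$, $y$ and, for each of $Z,Z'$ that is non-empty, a
shortest path from one of its points to $\{x,y\}$. All points of $Z$ have the
same neighbors, and so do all points of $Z'$. Hence such a path has at most one
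point in $Z$, one in $Z'$, and one further point outside $\{x,y\}$. So
$|Q_0|\leq8$, the set $Q_0$ is connected, and every point has a neighbor in
$Q_0$. A point $w\in X$ is adjacent to $q\in Q$ iff $f(w)$ is. Thus the nand
graph of $s',t'$ is connected too. \eop

\section{Undecidability of partition logic}

\subsection{Reduction to three variables}

\begin{lemma}[Three-variable lemma]\label{three}
For every $n$ there are a finite non-empty set $D$ and terms $t_1,\dots,t_n$ in
variables $a,b,c$ with the following property. For any equivalence relations
$E_1,\dots,E_n$ on a set $U$, there is a model on $U\times D$ in which each
$t_i$ is the pullback of $E_i$ along the projection to $U$. The terms do not
contain $N$ and can be computed in time polynomial in $n$.
\end{lemma}

\pf Let $D=\{0,\dots,2n+1\}$. In this proof all blocks not mentioned are
singletons. The blocks of $a$ are the pairs $\{u\}\times\{2i,2i+1\}$ for
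$0\leq i\leq n$. Those of $b$ are the pairs $\{u\}\times\{2i-1,2i\}$ for
$1\leq i\leq n$. Those of $c$ are the pairs $\{u\}\times\{0,1\}$ and the sets
$B\times\{2i\}$ with $1\leq i\leq n$ and $B$ a block of $E_i$. Put
\[
j_0=a\cap c,\qquad j_i=(((j_{i-1}+b)-b)+a)-a,\qquad k_i=(j_i\cap a)-j_{i-1}.
\]
By (\ref{imp}) and induction, $j_i$ has the blocks
$\{u\}\times\{0,\dots,2i+1\}$. Hence $k_i$ has the blocks
$\{u\}\times\{2i,2i+1\}$, and $(c+k_i)-c$ has the blocks $B\times\{2i,2i+1\}$
with $B$ a block of $E_i$. Take $t_i=((c+k_i)-c)+a+b$. \eop

\subsection{Expressing conditions at every point}

A \textit{lattice term} is built from variables and $\Delta$ by $\cap$ and $+$.
A \textit{literal} is a statement $[x]_s\subseteq[x]_t$ or
$[x]_s\not\subseteq[x]_t$ with lattice terms $s,t$. A \textit{system} is a
finite list of conditions of two kinds on equivalence relations on a non-empty
set:
\begin{itemize}
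\item \textit{clauses}, i.e., non-empty disjunctions of literals, required to
hold at every point $x$;
\item \textit{modularity conditions}, requiring a given variable to be modular.
\end{itemize}

\begin{lemma}[Translation lemma]\label{system}
From a system one can compute in polynomial time a term in three variables that
has a countermodel iff the system has a solution, and a finite countermodel iff
the system has a finite solution. If there are no modularity conditions, the
term does not contain $N$.
\end{lemma}

\pf Take new variables $e,g,h,k$, and new variables $v',v''$ for each variable
$v$ that is required to be modular. Put $\hat v=e+N(v',v'')$ for these $v$,
$\hat v=e+v$ for the other variables, and $\hat\Delta=e$. Extend this
substitution to lattice terms.

To the literal $[x]_s\not\subseteq[x]_t$ assign the term $\hat s-\hat t$, and
to $[x]_s\subseteq[x]_t$ assign $\hat s-(\hat s-\hat t)$. By (\ref{imp}), the
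block of $x$ in the assigned term is $[x]_{\hat s}$ if the literal is true of
$\hat s,\hat t$ at $x$, and it is $\{x\}$ otherwise. Consider the following
tests.
\begin{enumerate}
\item[(i)] For each clause, with $r$ the sum of the terms of its literals:
\[
r+(g-h)=\nabla,\qquad r+(g-(g-h))=\nabla .
\]
\item[(ii)] For each $v$ required to be modular:
\[
N(v',v'')+h\neq\nabla,\qquad N(v',v'')+k\neq\nabla,\qquad h+k=\nabla .
\]
\end{enumerate}
Let $\psi$ be the intersection of the terms $\nabla-w$ for the tests
$w\neq\nabla$ and the terms $\nabla-(\nabla-w)$ for the tests $w=\nabla$. Its
value is $\nabla$ if all tests hold, and $\Delta$ otherwise. The required term
$\varphi$ results from $\psi$ by substituting the terms of Lemma \ref{three}
for the variables.

A countermodel for $\varphi$ gives a model, on the same universe, in which all
tests hold. Every point is a singleton of $g-h$ or of $g-(g-h)$. So (i) implies
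that $r$ has no singleton block, and hence that the clause holds everywhere for
the hatted terms. If $N(v',v'')$ had at most two blocks, the first two tests in
(ii) would give $h,k\subseteq N(v',v'')\neq\nabla$, contrary to the third. So
$N(v',v'')$ is modular by Lemma \ref{cross}. All hatted terms contain $e$, and
the relations induced by the $\hat v$ on the set of $e$-blocks solve the
system.

Conversely, take a solution on $U$. On $U\times\{0,1,2,3\}\times D$, put
$L_i=U\times\{i\}\times D$, and let $\beta(S)$ be the relation whose two blocks
are $S$ and its complement. Let $e$ be the pullback of equality on $U$, pull
back the variables of the system, and put
\[
g=\beta(L_0\cup L_1),\qquad h=\beta(L_3),\qquad k=\beta(L_0).
\]
For $v$ required to be modular, choose a block $S\subseteq U$ of $v$ such that
all other blocks are singletons. Put $v'=\beta(S\times\{1\}\times D)$ and
$v''=\beta(S\times\{2\}\times D)$. This is a cross, and the non-singleton block
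of $N(v',v'')$ is $S\times\{1,2\}\times D$. Thus (ii) holds, and every $\hat t$
is the pullback of $t$.

Since the clauses hold, each $r$ in (i) contains $e$. The relations $g-h$ and
$g-(g-h)$ have the blocks $L_2\cup L_3$ and $L_0\cup L_1$ respectively, and
these meet every $e$-block. So (i) holds. Finally, the values of all variables
of $\psi$ are pulled back from $U\times\{0,1,2,3\}$. Lemma \ref{three}
therefore gives a countermodel for $\varphi$. Both constructions preserve
finiteness. \eop

\subsection{Expressing conditions on subsets}

For a subset $P$, let $\Diamond_tP$ be the union of the $t$-blocks that meet
$P$. A \textit{specification} is a finite list of conditions on equivalence
relations and subsets of a non-empty set. The conditions have the following
forms, where $t$ is always a sum of relation variables:
\begin{enumerate}
\item[(a)] an identity between expressions built from set variables by Boolean
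operations and the operators $\Diamond_t$;
\item[(b)] $P\neq\emptyset$;
\item[(c)] every $t$-block contains at most one point of $P$.
\end{enumerate}

\begin{lemma}\label{spec}
A specification can be converted in polynomial time into a system, preserving
both solvability and finite solvability in both directions. Modularity
conditions are needed only for conditions of form (c).
\end{lemma}

\pf After naming all subexpressions, we may assume that each identity is
$P'=\Diamond_tP$ or is a Boolean identity in at most three sets. For each set
variable $P$ take a relation variable $p$, and read $x\in P$ as the literal
$[x]_p\not\subseteq[x]_\Delta$. Boolean identities then become clauses.

Replace $P'=\Diamond_tP$ by clauses saying that $P\subseteq P'$, and that
$x\in P'$ iff $[x]_{t+p}\not\subseteq[x]_t$. These make $P'$ a union of
$t$-blocks, each meeting $P$, that covers $P$. So they imply
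$P'=\Diamond_tP$. Replace (b) by the clause $[x]_{z+p}\not\subseteq[x]_z$, with
a new variable $z$. Replace (c) by the modularity of $p$ together with the
clause $[x]_{t\cap p}\subseteq[x]_\Delta$. These imply (b) and (c). Hence a
solution of the system gives a solution of the specification.

Conversely, take two disjoint copies of a solution of the specification. Let
$z$ have the two copies as its blocks. Let $p$ be the modular relation whose
non-singleton block is the union of the two copies of $P$, or $\Delta$ if $P$
is empty. Then $[x]_{t+p}\not\subseteq[x]_t$ iff $[x]_t$ meets a copy of $P$,
and likewise for $z$. All conditions of the system follow. \eop

\begin{proposition}\label{hard}
The set of tautologies in $\vee,\wedge,\Rightarrow$ and three variables is
EXPTIME-hard.
\end{proposition}

\pf Satisfiability for two-agent S5 with common knowledge is EXPTIME-complete
(Halpern and Moses 1992). This is the question whether an expression built by
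Boolean operations and $\Diamond_{v}$, $\Diamond_{w}$, $\Diamond_{v+w}$ can be
non-empty. It is a specification without conditions of form (c). Apply Lemmas
\ref{spec} and \ref{system}, and recall that EXPTIME is closed under
complement. \eop

\subsection{Undecidability theorem}

We use two results about finite sets of Wang tiles. It is $\Sigma^1_1$-complete
to decide whether they tile $\mathbb N^2$ with a designated tile occurring
infinitely often in the first column (Harel 1985). It is $\Sigma^0_1$-complete
to decide whether they admit a doubly periodic tiling of $\mathbb Z^2$
(Gurevich and Koryakov 1972).

A \textit{grid problem} consists of a finite set $\Lambda$ of labels, relations
$\mathcal H,\mathcal V\subseteq\Lambda^2$, and subsets $O,F\subseteq\Lambda$. A
solution is a labelling of $\mathbb Z^2$ such that horizontally and vertically
consecutive labels are in $\mathcal H$ and $\mathcal V$ respectively, some
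label in $O$ occurs, and for every $(m,n)$ some $(m,n')$ with $n'\geq n$ has
its label in $F$.

Solvability of grid problems is $\Sigma^1_1$-hard. Indeed, given an instance of
Harel's problem, let a label be a tile with two signs from $\{-,0,+\}$. In a
horizontal step the second sign is preserved, and the first signs form one of
the pairs $(-,-),(-,0),(0,+),(+,+)$. In a vertical step the roles of the signs
are exchanged. Neighboring tiles must fit whenever neither label has a minus
sign. Let $O$ consist of the labels with signs $(0,0)$. Let $F$ consist of the
labels whose first sign is not $0$ or whose tile is the designated one. Up to
translation, the signs in a solution are those of the coordinates. So a
solution exists iff the required tiling does.

\begin{theorem}[Undecidability theorem]\label{undec}
For any number $n\geq3$ of variables, the set of partition tautologies is
$\Pi^1_1$-complete, and the set of formulas valid on all finite universes is
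$\Pi^0_1$-complete.
\end{theorem}

\pf Expand a countermodel by the values of all subterms. A countable elementary
substructure contains the chains witnessing each operation, so it is again a
countermodel. On a countable universe the value of a term is arithmetical in
the assignment, uniformly in the term. So the set of tautologies is $\Pi^1_1$.
Validity on finite universes is plainly $\Pi^0_1$.

For hardness we turn a grid problem into a specification. The subscripts
$i,j,k,l$ are taken modulo $2$. There are relation variables $H_k,V_l',V_l''$,
and we put $V_l=V_l'+V_l''$. There are sets $S_{\lambda ij}$ for
$\lambda\in\Lambda$, required to be disjoint and to cover the universe. The
points of $S_{\lambda ij}$ have the label $\lambda$, and
$P_{ij}=\bigcup_\lambda S_{\lambda ij}$. The remaining conditions, all
expressible in the forms (a)--(c), are these.
\begin{enumerate}
\item Each $(H_k+V_l)$-block has at most one point in each $P_{ij}$.
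\item $\Diamond_{H_k}P_{ij}=P_{ij}\cup P_{i+1,j}$ and
$\Diamond_{V_l}P_{ij}=P_{ij}\cup P_{i,j+1}$.
\item No $H_i$-block meets both $S_{\lambda ij}$ and $S_{\mu,i+1,j}$ unless
$(\lambda,\mu)\in\mathcal H$. No $V_j$-block meets both $S_{\lambda ij}$ and
$S_{\mu,i,j+1}$ unless $(\lambda,\mu)\in\mathcal V$.
\item Some point has its label in $O$.
\item Each $(V_0'+V_1')$-block contains a point with label in $F$. If
$\lambda\in F$, then no $V_j'$-block meets both $S_{\lambda ij}$ and
$P_{i,j+1}$.
\end{enumerate}

Given a solution of the grid problem, use the universe $\mathbb Z^2$, with
$P_{ij}$ the points of parity $(i,j)$. Let $H_k$ pair $(m,n)$ with $(m+1,n)$
for $m\equiv k$. Let $V_l''$ pair $(m,n)$ with $(m,n+1)$ for $n\equiv l$.
Obtain $V_l'$ from $V_l''$ by discretizing the pairs whose lower point has its
label in $F$. Then conditions 1--5 hold.

Conversely, take a solution of the specification on $U$. By conditions 1 and 2,
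all blocks of $H_k$ and $V_l$ have exactly two points, so they define
involutions $h_k$ and $v_l$ of $U$. The points $h_kv_lx$ and $v_lh_kx$ lie in
the same $(H_k+V_l)$-block and the same $P_{ij}$. Hence $h_k$ and $v_l$
commute. Choose $x_0\in P_{i_0j_0}$ with label in $O$, where
$i_0,j_0\in\{0,1\}$. By commutativity there is a map $\gamma:\mathbb Z^2\to U$
with $\gamma(i_0,j_0)=x_0$ and
\[
\gamma(m+1,n)=h_m\gamma(m,n),\qquad\gamma(m,n+1)=v_n\gamma(m,n).
\]
Then $\gamma(m,n)\in P_{mn}$. By condition 3, the labelling pulled back along
$\gamma$ respects $\mathcal H$ and $\mathcal V$.

By condition 5, a chain of $V_0'$- and $V_1'$-steps leads from $\gamma(m,n)$ to
a point with label in $F$. It lifts to a walk in column $m$ from $(m,n)$ to
some $(m,n')$. If $n'<n$, the walk uses the step between $n'+1$ and $n'$, which
the second half of condition 5 forbids. So $n'\geq n$, and the labelling solves
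the grid problem. Lemmas \ref{spec} and \ref{system} now give
$\Pi^1_1$-hardness.

For finite universes, let $\Lambda=O=F$ be a set of Wang tiles, with
$\mathcal H,\mathcal V$ the fitting relations. A doubly periodic tiling solves
the specification on a torus with even sides. If $U$ is finite, then $h_0h_1$
and $v_0v_1$ have finite order, so $\gamma$ is doubly periodic. The same lemmas
give $\Pi^0_1$-hardness. \eop

Applied to an aperiodic tile set (Berger 1966), the last construction produces
a three-variable formula that has a countermodel but no finite one.

\subsection{Consequences for partition tableaus}\label{tableaus}

A \textit{falsifying chain} for a pair in the value of a compound term is a
chain of generating pairs, as in the dictionary above, that joins its two
points.

\begin{corollary}
No proof system with a recursively enumerable set of theorems is both correct
and complete for partition logic. Moreover, there is a non-tautology such that,
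in each of its countermodels, the shortest falsifying chains for its
subformulas have unbounded lengths.
\end{corollary}

\pf A $\Pi^1_1$-complete set is not arithmetical, which gives the first
statement. For given $\varphi$ and $k$, the existence of a countermodel in
which $k$ links always suffice is the satisfiability of a first-order sentence,
a $\Pi^0_1$ condition. If the second statement failed, the set of
non-tautologies would be $\Sigma^0_2$. \eop

Ellerman's $F\wedge$ rule introduces a falsifying chain of unspecified length.
He treats that chain as generic, so that the rule branches finitely and a
closed tableau is a finite proof (Ellerman 2010, Sections 2.2 and 2.3). By the
corollary, no effective version of this device is both correct and complete for
the full language. There is no conflict with his theorems if the rule is given
a separate branch for every length and closed tableaus are allowed to be
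infinite.

\section{Finite countermodels for fragments of partition logic}

\subsection{Diagrams and frames}

Fix a term $\varphi$. Let $\Sigma$ consist of its subterms together with
$\Delta$ and $\nabla$. Conditions that mention a compound term are imposed only
when that term belongs to $\Sigma$.

A \textit{diagram} has a finite non-empty set $C$ of \textit{colors}, a
preorder $\leq_c$ on $\Sigma$ for each color $c$, and a set of \textit{edges}
$(c,L,c')$ with $L\subseteq\Sigma$. The set of edges is closed under reversal
and contains every $(c,\Sigma,c)$. An edge is a \textit{$t$-edge} if $t\in L$,
and $c\sim_tc'$ means that a path of $t$-edges joins $c$ to $c'$. We require
the following.
\begin{enumerate}
\item[(D1)] In $\leq_c$, the term $\Delta$ is least and $\nabla$ is greatest.
The term $s\cap t$ is a greatest lower bound, and $s+t$ an upper bound, of $s$
and $t$. The term $s-t$ is equivalent to $\Delta$ if $s\leq_ct$, and to $s$
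otherwise.
\item[(D2)] Let $(c,L,c')$ be an edge. Then $\nabla\in L$. If $\Delta\in L$,
then $c=c'$. If $s,t\in L$, then $s\cap t\in L$. If $s\in L$ and $s\leq_ct$,
then $t\in L$ and $s\leq_{c'}t$.
\item[(D3)] If $s\not\leq_ct$, then some $s$-edge at $c$ is not a $t$-edge.
\item[(D4)] The ends of each $(s+t)$-edge are joined by a path of $s$-edges and
$t$-edges.
\item[(D5)] If $s+t\not\leq_cr$, then $s\not\leq_{c'}r$ or $t\not\leq_{c'}r$
for some $c'\sim_{s+t}c$.
\end{enumerate}
By (D2), the truth of $s\leq_ct$ is constant on each $\sim_s$-class.

Models give connected diagrams. Let $\kappa:U\to C$ be a map onto a finite set
such that $\kappa u$ determines which inclusions $[u]_s\subseteq[u]_t$ hold.
Let $\leq_{\kappa u}$ record these inclusions, and take the edges
$(\kappa u,\{t:(u,v)\in t^U\},\kappa v)$ for $u,v\in U$. Then (D1)--(D4) are
immediate. For (D5), follow a chain of $s$- and $t$-steps from $u$ until it
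first leaves $[u]_r$.

A \textit{frame} for a diagram is a finite non-empty set $X$, with a map
$\kappa:X\to C$ and equivalence relations $R_t$ for $t\in\Sigma$, whose classes
$[x]_t$ satisfy:
\begin{enumerate}
\item[(F1)] $[x]_s\subseteq[x]_t$ iff $s\leq_{\kappa x}t$;
\item[(F2)] $\kappa([x]_t)$ is the $\sim_t$-class of $\kappa x$;
\item[(F3)] $R_{s\cap t}=R_s\cap R_t$.
\end{enumerate}
The frame is \textit{exact} if $R_{s+t}=R_s+R_t$ for all $s+t\in\Sigma$. It is
\textit{reduced} if $R_\Delta=\Delta$ and $R_\nabla=\nabla$.

To \textit{reduce} a frame, restrict it to one $R_\nabla$-class and identify
$R_\Delta$-equivalent points. Such points have the same color, and
$R_\Delta\subseteq R_t\subseteq R_\nabla$ for all $t$. So the result is a
reduced frame, and exactness is preserved. A reduced frame for a connected
diagram uses every color, by (F2). In any reduced frame, (D1), (F1), and
(\ref{imp}) give
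\begin{equation}\label{diff}
R_{s-t}=R_s-R_t .
\end{equation}

To obtain a first frame we use the main result of Auinger, Bitterlich, and Otto
(2025), in the following form. \textit{For every finite connected graph,
multiple arcs allowed, there are a finite group $G$ and an assignment of
elements of $G$ to the arcs, inverted when an arc is traversed backwards, with
this property: if two paths from $v$ to $v'$ have the same value in $G$, then
some path from $v$ to $v'$ with that value uses only arcs common to both.}
Paths may repeat arcs and may be empty, and the value of a path is the product
along it.

\begin{lemma}\label{start}
Every connected diagram has a frame.
\end{lemma}

\pf Form a graph on $C\times\{0,1\}$ with one arc between $(c,0)$ and $(c',1)$
for each edge $(c,L,c')$. Call it a $t$-arc if $t\in L$. Because of the edges
$(c,\Sigma,c)$, the components formed by the $t$-arcs are the sets
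$A\times\{0,1\}$ with $A$ a $\sim_t$-class. In particular, the graph is
connected. Take $G$ as above.

Let $X$ consist of the pairs $(v,g)$ of a vertex and a group element, with the
color of $v$. Put $(v,g)\,R_t\,(v',g')$ if some path of $t$-arcs from $v$ to
$v'$ has value $g^{-1}g'$. Then (F2) holds. The $(s\cap t)$-arcs are the arcs
that are both $s$-arcs and $t$-arcs, so the choice of $G$ gives (F3).

For (F1), let $v$ have color $c$. If $s\leq_ct$, then by (D2) every path of
$s$-arcs from $v$ is a path of $t$-arcs. Otherwise (D3) gives an $s$-arc from
$v$ to some $v'\neq v$ that is not a $t$-arc. No path of $t$-arcs from $v$ to
$v'$ has the same value as this arc, since the two paths would have no arc in
common. So the $R_s$-class of $(v,g)$ is not contained in its $R_t$-class. \eop

\subsection{Gluing copies of a frame}

A \textit{task} is a term $s+t\in\Sigma$ together with a $\sim_{s+t}$-class
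$A$. It is \textit{done} in a frame if $R_{s+t}$ and $R_s+R_t$ agree on
$\kappa^{-1}(A)$. A frame is exact when all tasks are done.

Let $X$ be a frame and $I$ a finite non-empty set. Give $(i,x)\in I\times X$
the color of $x$. A \textit{gluing} is specified by a set of \textit{links},
each joining two points of $I\times X$ of the same color. Its relation $R_t'$
is generated by the copies of $R_t$ on the sets $\{i\}\times X$ together with
all the links.

\begin{lemma}[Gluing lemma]\label{glue}
Suppose that a gluing satisfies (F3), and that $(i,x)\,R_t'\,(i,y)$ always
implies $x\,R_t\,y$. Then it is a frame, and every task done in $X$ is done in
it.
\end{lemma}

\pf Links preserve colors, so (F2) holds. Suppose $s\leq_{\kappa x}t$. This
inequality then holds at every color in the $R_s'$-class of $(i,x)$, so every
generating step in that class is an $R_t'$-step. If $s\not\leq_{\kappa x}t$, a
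witness in $X$ remains a witness in $\{i\}\times X$. This proves (F1). In
particular $R_s'+R_t'\subseteq R_{s+t}'$ for $s+t\in\Sigma$. If the task
$(s+t,A)$ is done in $X$, then each generating step of $R_{s+t}'$ with colors
in $A$ belongs to $R_s'+R_t'$. \eop

Our first gluing enlarges chosen sets while keeping the classes that contain
none of them bounded. Let $\mathcal W$ be a family of pairwise disjoint
non-empty subsets of $X$, and let $n\geq3$. For each $W\in\mathcal W$ take a
cycle with $n|W|$ edges, labelled by running through the elements of $W$ in a
fixed order $n$ times. Let $I$ be the product of the vertex sets of these
cycles. For $S\subseteq X$, write $i\approx_Si'$ if in each coordinate the two
vertices are joined by a path with all labels in $S$. Link $(i,x)$ to $(i',x)$
whenever $i\approx_{\{x\}}i'$. We call this the \textit{$n$-fold stretching}
along $\mathcal W$.

\begin{lemma}[Stretching lemma]\label{stretch}
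The stretching satisfies the hypotheses of Lemma \ref{glue}. If $[x]_r$
contains no member of $\mathcal W$, then the $R_r'$-class of $(i,x)$ has at
most $|X|\prod_{W\in\mathcal W}|W|$ points, independently of $n$.
\end{lemma}

\pf We have
\begin{equation}\label{str}
(i,x)\,R_r'\,(i',y)\quad\text{iff}\quad
x\,R_r\,y\ \text{ and }\ i\approx_{[x]_r}i'.
\end{equation}
Indeed, the right side is an equivalence relation containing the generators.
Conversely, one crosses a cycle edge labelled $w\in[x]_r$ by moving to $w$
within the current copy and using a link. In particular, no new relations arise
within a copy.

If $W\subseteq S$, then $\approx_S$ does not restrict the coordinate $W$.
Otherwise the edges with labels in $S$ cut that cycle into segments of at most
$|W|$ vertices, and two given vertices are the ends of at most one segment that
short. It follows that $\approx_{S\cap T}$ is the intersection of $\approx_S$
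and $\approx_T$. Now (\ref{str}) gives (F3) and the bound. \eop

\subsection{Realization theorem}

We also need a theorem of Haxell (2001). \textit{If a finite graph has maximum
degree at most $k\geq1$, then from any pairwise disjoint vertex sets of size at
least $2k$ one can choose one vertex each so that no two chosen vertices are
adjacent.}

\begin{theorem}[Realization theorem]\label{real}
Every connected diagram has an exact reduced frame.
\end{theorem}

\pf By Lemmas \ref{start} and \ref{glue}, it suffices to do one given task
$(s+t,A)$ by gluings that satisfy the hypotheses of Lemma \ref{glue}. We can
then do the tasks in turn and reduce.

Call $r\in\Sigma$ \textit{large} if $s+t\leq_cr$ for $c\in A$, and
\textit{small} otherwise. This does not depend on the choice of $c$. By (D1),
$r\cap r'$ is large iff both $r$ and $r'$ are. Call the classes of $R_s+R_t$ in
$\kappa^{-1}(A)$ the \textit{pieces}. By (F2) and (D4), each piece contains
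every color in $A$. Hence, by (D5) and (F1), no class of a small term contains
a piece.

\textit{Step 1: choosing ports.} Stretch the frame $n$-fold along the family of
pieces. Call two points \textit{near} if they are equal or are related by $R_r$
for some small $r$. By Lemma \ref{stretch}, each point is near at most $d$
points, where $d$ does not depend on $n$. If $W$ is an old piece, then the new
piece containing $\{i\}\times W$ contains $\{i'\}\times W$ for every $i'$ that
differs from $i$ only in the coordinate $W$. So every new piece has at least
$n$ points of each color in $A$.

Take $n=4d^2$, and from now on write $X$ for the stretched frame. Fix
$c_0\in A$. In each piece choose two disjoint sets of $2d^2$ points of color
$c_0$. Apply Haxell's theorem to the graph in which two distinct points are
adjacent if some point is near both. We obtain two \textit{ports} $p_W,q_W$ of
color $c_0$ in each piece $W$, such that no point is near two different ports.

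\textit{Step 2: linking the ports.} Let $\mathcal K$ be the set of
$R_{s+t}$-classes in $\kappa^{-1}(A)$. Let
$I=(\mathbb Z/2\mathbb Z)^{\mathcal K}$, with unit vectors $e_K$. For each
$K\in\mathcal K$, arrange its pieces cyclically as $W_1,\dots,W_m$, with
$W_{m+1}=W_1$. For every $i$ with $i_K=0$ and every $k\leq m$, link
\[
(i,p_{W_k})\ \text{ to }\ (i+e_K,p_{W_k}),\qquad
(i,q_{W_k})\ \text{ to }\ (i+e_K,q_{W_{k+1}}).
\]
Each port in each copy lies on exactly one link. The relations of this gluing
are as follows.
\begin{itemize}
\item If $r$ is large, then $(i,x)\,R_r'\,(i',y)$ iff $x\,R_r\,y$ and
$K\subseteq[x]_r$ for every $K$ with $i_K\neq i_K'$. Indeed, by (F1) each $K$
lies in one $R_r$-class. So this condition defines an equivalence relation
containing the generators. Conversely, any coordinate $K\subseteq[x]_r$ can be
changed by using a link at a port in $K$.
\item If $r$ is small, then $(i,x)\,R_r'\,(i',y)$ iff either $i=i'$ and
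$x\,R_r\,y$, or there is a link from $(i,p)$ to $(i',p')$ with $x\,R_r\,p$ and
$p'\,R_r\,y$. This is because an $R_r$-class contains at most one port.
\end{itemize}
In both cases no new relations arise within a copy.

We check (F3). The inclusion $R_{r\cap r'}'\subseteq R_r'\cap R_{r'}'$ is
clear. Let $(i,x)$ and $(i',y)$ be related by both $R_r'$ and $R_{r'}'$. If
$i=i'$, or if $r$ and $r'$ are both large, then the descriptions above and (F3)
for $X$ show that they are related by $R_{r\cap r'}'$.

So let $i\neq i'$, let $r$ be small, and take the link from $(i,p)$ to
$(i',p')$ given by the second description. We claim that $x\,R_{r'}\,p$ and
$p'\,R_{r'}\,y$. If $r'$ is small, it must use the same link, because $p$ is
the only port near $x$. If $r'$ is large, note that $i$ and $i'$ differ in the
coordinate $K$ that contains $p$ and $p'$. Hence
$K\subseteq[x]_{r'}=[y]_{r'}$. This proves the claim. Thus
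$x\,R_{r\cap r'}\,p$ and $p'\,R_{r\cap r'}\,y$, and the link joins the two
points in $R_{r\cap r'}'$.

Finally, $s+t$ is large, so its new classes with colors in $A$ are the sets
$\{i,i+e_K\}\times K$. The links join the $2m$ copies of pieces in such a set
into a single cycle. So the set is one class of $R_s'+R_t'$, and the task is
done. \eop

An exact reduced frame can be found by exhaustive search. So a computable bound
on the number of colors gives a computable bound on the size of the frame.

\subsection{Formulas without the nand}

\begin{proposition}\label{nonand}
A non-tautology without $\mid$ has a countermodel of computably bounded size.
The set of tautologies without $\mid$ is in EXPTIME.
\end{proposition}

\pf Color each point of a countermodel by its preorder. This gives a diagram
whose colors are preorders on $\Sigma$ and which has a color $c$ with
$\varphi\not\leq_c\Delta$. Conversely, given such a diagram, apply Theorem
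\ref{real} to the component of $c$, and interpret each variable $v$ by $R_v$.
By (F3), exactness, and (\ref{diff}), every $t\in\Sigma$ has the value $R_t$.
By (F1), $R_\varphi\neq\Delta$. So we have a finite countermodel.

The existence of such a diagram is decided by elimination, in the manner of
Pratt (1979). Start with all preorders satisfying (D1), and all edges that
satisfy (D2) in both directions. Repeatedly delete any edge violating (D4),
with its reversal, and any color violating (D3) or (D5), with its edges. No
color or edge of a diagram is ever deleted, and what remains, if non-empty, is
a diagram. The time needed is $2^{O(|\Sigma|^2)}$. \eop

\subsection{Formulas without the join or without the meet}

In this subsection and the next, fix a countermodel for $\varphi$ on $U$. Let
$Q$ consist of two distinct points related by $\varphi^U$, together with the
sets $Q_0$ of Lemma \ref{mark} for all $N(s,t)\in\Sigma$. Then
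$|Q|\leq8|\Sigma|+2$. Any model on a set $X\supseteq Q$ in which $\varphi^X$
matches $\varphi^U$ is a countermodel.

\begin{proposition}\label{nojoin}
A non-tautology without $\vee$ has a countermodel of computably bounded size.
\end{proposition}

\pf Here $\cap$ does not occur, so (F3) is vacuous. Color $u\in U$ by its
preorder together with the set of pairs $(q,t)\in Q\times\Sigma$ such that
$u\in[q]_t$. Take an exact reduced frame $X$ for the resulting diagram. The
colors occurring in $[q]_t$ form a $\sim_t$-class and occur nowhere else in
$U$. Let $Y_{q,t}$ be the set of points of $X$ with these colors. For fixed
$t$, these sets are unions of $R_t$-classes and are equal or disjoint. Obtain
$R_t^*$ from $R_t$ by making each $Y_{q,t}$ a single class.

The new relations satisfy (F2). For (F1), take $x\in X$ and $u\in U$ of the
same color. Suppose $[u]_s\subseteq[u]_t$. If $x$ lies in no $Y_{q,s}$, its
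$s$-class is unchanged and the inclusion persists. If $x\in Y_{q,s}$, then
$[q]_s=[u]_s\subseteq[u]_t=[q]_t$, so $Y_{q,s}\subseteq Y_{q,t}$. Now suppose
$[u]_s\not\subseteq[u]_t$. If $x$ lies in no $Y_{q,t}$, its $t$-class is
unchanged and the non-inclusion persists. If $x\in Y_{q,t}$, then $[u]_s$
contains a color not occurring in $[q]_t=[u]_t$, and by (F2) so does $[x]_s$.

The new frame is exact. Indeed, every $R_{s+t}$-class in $Y_{q,s+t}$ contains a
point of the color of $q$, and all these points lie in $Y_{q,s}$.

Reduce the new frame. Because of $Y_{q,\Delta}$, it now has exactly one point
of the color of $q$, which we identify with $q$. Let $f$ send each point to a
point of $U$ of the same color. Then every $R_t^*$ matches $t^U$.

Let $r=N(s,t)\in\Sigma$. The non-singleton blocks of $r^U$ meet $Q$, so their
inverse images are classes of $R_r^*$. All other points are singletons of
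$R_r^*$, by (F1). Lemma \ref{mark} gives $R_r^*=N(R_s^*,R_t^*)$. With exactness
and (\ref{diff}), it follows that every $t\in\Sigma$ has the value $R_t^*$ when
each variable $v$ is interpreted by $R_v^*$. \eop

\begin{proposition}\label{nomeet}
A non-tautology without $\wedge$ has a countermodel with $O(|\Sigma|^2)$
points.
\end{proposition}

\pf Here $+$ does not occur. For each $q\in Q$ and $s-t\in\Sigma$, choose a
point of $[q]_s\setminus[q]_t$ if there is one. Let $X$ consist of $Q$ and the
chosen points. Restrict the variables to $X$, and let $f$ be the inclusion. By
induction, $t^X$ matches $t^U$ for every $t\in\Sigma$. This is clear for
variables, constants, and intersections. For differences it follows from
(\ref{imp}) and the chosen points, and for $N$ from Lemma \ref{mark}. \eop

\subsection{Formulas without the implication}

Here we use an algebra of blocks, with one sort for each $t\in\Sigma$. In the
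algebra $\mathfrak A$, the elements of sort $t$ are the blocks of $t^U$ and the
empty set. For $s\cap t\in\Sigma$ there is the binary operation of
intersection, from sorts $s$ and $t$ to sort $s\cap t$. For $s+t\in\Sigma$
there are two unary operations, from sort $s$ and from sort $t$ to sort $s+t$.
They send a block to the block containing it, and $\emptyset$ to $\emptyset$.

Every operation leads to the sort of a longer term. So the size of a subalgebra
is computably bounded in terms of the number of its generators. We allow
algebras of this signature to have empty sorts. The next lemma adapts the usual
probabilistic proof of extension axioms (Fagin 1976).

\begin{lemma}[Extension lemma]\label{ext}
For every $k$ there is a finite algebra $\mathfrak B$ such that, for all
algebras $\mathfrak A_1\subseteq\mathfrak A_2$ with at most $k$ elements, every
embedding of $\mathfrak A_1$ into $\mathfrak B$ extends to an embedding of
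$\mathfrak A_2$.
\end{lemma}

\pf List the sorts as $t_1,t_2,\dots$, with longer terms first. If the missing
elements are added to $\mathfrak A_1$ in this order of sorts, every
intermediate set is a subalgebra. So we may assume that there is just one
missing element, of sort $t_i$. It is an argument in at most $K$ entries of the
operation tables, where $K$ depends only on $k$ and $\Sigma$. The values of
these entries lie in earlier sorts, and hence in $\mathfrak A_1$.

For each $j$ give $\mathfrak B$ exactly $n^{(K+1)^j}$ elements of sort $t_j$,
and choose all table entries independently and uniformly. Fix a sort-preserving
injection of $\mathfrak A_1$ into $\mathfrak B$. There are at least
$n^{(K+1)^i}-k$ candidates for the image of the missing element. Each has the
required table entries with probability at least $n^{-K(K+1)^{i-1}}$. Different
candidates involve different entries, so all of them fail with probability at
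most $e^{k-n}$. There are finitely many pairs $\mathfrak A_1,\mathfrak A_2$ up
to isomorphism, and the number of injections is polynomial in $n$. So a
suitable $\mathfrak B$ exists for large $n$. \eop

\begin{proposition}\label{noimp}
A non-tautology without $\Rightarrow$ has a countermodel of computably bounded
size.
\end{proposition}

\pf For $u\in U$ let $\bar u=([u]_t)_{t\in\Sigma}$. Let
$\langle u_1,\dots,u_m\rangle$ be the subalgebra of $\mathfrak A$ generated by
the entries of $\bar u_1,\dots,\bar u_m$ and of all $\bar q$ with $q\in Q$.
Take a computable bound $k$ on its size for $m\leq3$, and find $\mathfrak B$ as
in Lemma \ref{ext} by search. Fix an embedding into $\mathfrak B$ of the
subalgebra with $m=0$. All embeddings below are required to extend this one.

Let $X$ be the set of tuples $g(\bar u)$, where $u\in U$ and $g$ embeds
$\langle u\rangle$ into $\mathfrak B$. Its size is computably bounded. Identify
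$q\in Q$ with the image of $\bar q$. For every representation $x=g(\bar u)$ we
have
\begin{equation}\label{coord}
x_t=q_t\quad\text{iff}\quad u\in[q]_t .
\end{equation}
Choose one representation of each $x$ and put $f(x)=u$. Taking $t=\Delta$ shows
that $f^{-1}(q)=\{q\}$. Interpret each variable $v$ on $X$ by equality of
$v$-coordinates. We prove two statements by induction on $t\in\Sigma$.
\begin{enumerate}
\item[(i)] If $(x,y)\in t^X$, then $x_t=y_t$.
\item[(ii)] If $(u,u')\in t^U$ and $g$ embeds $\langle u,u'\rangle$, then
$(g\bar u,g\bar u')\in t^X$.
\end{enumerate}
Together with (\ref{coord}), they imply that $t^X$ matches $t^U$. This will
prove the proposition.

Both statements are immediate for variables and constants, using (\ref{coord})
for $\nabla$. The coordinate $x_{s\cap t}$ is a fixed function of $(x_s,x_t)$,
and $x_{s+t}$ is a fixed function of $x_s$ and also of $x_t$. This gives (i)
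for intersections and sums. Statement (ii) for intersections is clear.

For (ii) for $s+t$, use induction on the length of a chain
$u,u_1,\dots,u'$ of $s$- and $t$-steps. Extend $g$ to
$\langle u,u_1,u'\rangle$. Then $g\bar u$ and $g\bar u_1$ are related by $s^X$
or $t^X$. The shorter chain, with the restriction of $g$ to
$\langle u_1,u'\rangle$, relates $g\bar u_1$ to $g\bar u'$.

Finally let $r=N(s,t)$. By the induction hypothesis and Lemma \ref{mark}, the
non-singleton blocks of $r^X$ are the inverse images of the non-singleton
blocks of $r^U$. Each of the latter is $[q]_r$ for some $q\in Q$. By
(\ref{coord}), its inverse image is $\{x:x_r=q_r\}$, and both statements
follow. \eop

\subsection{Formulas in two variables}

\begin{proposition}\label{two}
A non-tautology in two variables has a countermodel of computably bounded size.
\end{proposition}

\pf Take a countermodel on $U$ with variables $a,b$. Call the blocks of
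$a\cap b$ \textit{cells}.

\textit{Case 1: $a,b$ is a cross or a square.} Let the \textit{kind} of a cell
record the part containing it and whether it has one, two, or at least three
points. Form $X\subseteq U$ by keeping three cells of each kind and three
points in each kept cell, or all of them where there are fewer. Then
$|X|\leq72$.

Let the \textit{type} of a pair of points record the kinds of their cells,
whether the cells are equal, and whether the points are equal. The same types
occur in $U$ and $X$, and $a$ and $b$ are unions of types. Whether there is a
point $z$ with $(x,z)$ and $(z,y)$ of prescribed types depends only on the type
of $(x,y)$, and the answer is the same in $U$ and $X$. All four operations are
obtained from Boolean operations, relational products, and unions. Hence every
term denotes the same union of types in $U$ and $X$, and $X$ is a countermodel.

\textit{Case 2: $a,b$ is neither a cross nor a square.} Call a relation $t$
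\textit{tame} if either $t=\nabla$, or $t\subseteq a+b$ and on each block $D$
of $a+b$ it is obtained from one of $a\cap b$, $a$, $b$, $a+b$ by discretizing
some blocks that are cells.

Tame relations are closed under $\cap$, $+$, and $-$. This is clear when an
argument is $\nabla$, and on any $D$ that is a cell. On any other $D$, closure
under $\cap$ is immediate. For $+$, the only case needing an argument is that
of relations obtained from $a$ and from $b$. Their sum is all of $D$, since
they retain all $a$-blocks and $b$-blocks that are not cells, and every cell of
$D$ lies in such a block. For $s-t$, note that either all or none of the
$s$-blocks in $D$ that are larger than a cell are contained in $t$-blocks.

If two blocks of tame relations meet and neither contains the other, then one
is an $a$-block and the other is a $b$-block, and neither is both. So a cross
or square of tame relations would make $a,b$ a cross or square. By Lemma
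\ref{cross} and induction, all terms have tame values, and no two of these
values form a cross or a square.

Color $U$ by preorders and take an exact reduced frame $X$. Stretch it
threefold along $\mathcal W=\{X\}$. The result has $3|X|^2$ points. Universal
relations remain universal, and every class of any other $R_t'$ has at most
$|X|^2$ points. So no two proper classes cover the frame, and this remains true
after reducing. Thus the new exact reduced frame contains no crosses or squares
among its relations. In both $U$ and this frame, the nand of two of the
relations is therefore $\Delta$ if one of them is $\nabla$, and is $\nabla$
otherwise. By (F1), $R_t=\nabla$ iff $t^U=\nabla$, and $R_t=\Delta$ iff
$t^U=\Delta$. Hence $R_{N(s,t)}=N(R_s,R_t)$. As in Proposition \ref{nonand},
the frame is a countermodel. \eop

\noindent Proof of Theorem \ref{main}: Part 1 is Theorem \ref{undec}. Part 2
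follows from Propositions \ref{nonand}--\ref{two}. Part 3 follows from
Propositions \ref{hard} and \ref{nonand}. $\blacksquare$

\section{Concluding remarks}

Later accounts of partition logic often use only the join, meet, and
implication (e.g., Ellerman 2019). The classification theorem shows that this
choice of language matters. Those three connectives can already impose
conditions on the blocks of every point, but the resulting diagrams can always
be realized on finite sets. The nand adds the ability to say that a partition
has only one non-singleton block, and that is enough to force a grid.

The closest earlier work on the lattice side is the theorem of Whitman (1946)
that every lattice embeds in a partition lattice, and the theorem of Pudl\'ak
and T\r{u}ma (1980) that every finite lattice embeds in a finite one. The
realization theorem contains the latter. Take a variable for each lattice
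element, and let $\Sigma$ contain all their pairwise sums and intersections.
Use a single color, which orders terms by their values in the lattice, and one
edge for each principal filter. The idea of repairing sums by gluing copies of
a finite representation, while preserving intersections, is due to Pudl\'ak and
T\r{u}ma. Colors are needed here because the implication depends on inclusions
that vary from block to block.

On the side of logic, Baltag and Smets (2020) study decidable epistemic logics
with distributed knowledge, common knowledge, and statements comparing the
blocks of a point. Shi (2025) studies modalities indexed by lattice terms. The
use of recurring tilings to prove $\Pi^1_1$-hardness is due to Harel (1985).
Grids have also been encoded by equivalence relations in two-variable
first-order logic (Kiero\'nski and Otto 2012). The additional work in Section 2
lies in expressing such conditions by one partition formula in three variables.

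Two quantitative questions are not settled here. We have not determined the
exact complexity of the fragments without the join and without the implication.
Also, the bounds on countermodels that come from the realization theorem are
very large, and we do not know their true order of growth.

\section*{References}

\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}
\setlength{\itemsep}{0pt}}
\item Auinger, K., J. Bitterlich, and M. Otto (2025). Finite approximation of
free groups I: the $F$-inverse cover problem. \textit{Advances in Mathematics}.
arXiv:2208.03273.
\item Baltag, A. and S. Smets (2020). Learning what others know. In
\textit{Proceedings of LPAR-23}. arXiv:2109.07255.
\item Berger, R. (1966). The undecidability of the domino problem.
\textit{Memoirs of the American Mathematical Society 66}.
\item Ellerman, D. (2010). The logic of partitions: Introduction to the dual of
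the logic of subsets. \textit{Review of Symbolic Logic 3}, 287--350.
arXiv:0902.1950.
\item Ellerman, D. (2019). A graph-theoretic method to define any Boolean
operation on partitions. arXiv:1906.04539.
\item Fagin, R. (1976). Probabilities on finite models. \textit{Journal of
Symbolic Logic 41}, 50--58.
\item Gurevich, Yu. and I. Koryakov (1972). Remarks on Berger's paper on the
domino problem. \textit{Siberian Mathematical Journal 13}, 319--321.
\item Halpern, J. and Y. Moses (1992). A guide to completeness and complexity
for modal logics of knowledge and belief. \textit{Artificial Intelligence 54},
319--379.
\item Harel, D. (1985). Recurring dominoes: Making the highly undecidable
highly understandable. \textit{Annals of Discrete Mathematics 24}, 51--71.
\item Haxell, P. (2001). A note on vertex list colouring.
\textit{Combinatorics, Probability and Computing 10}, 345--347.
\item Kiero\'nski, E. and M. Otto (2012). Small substructures and decidability
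issues for first-order logic with two variables. \textit{Journal of Symbolic
Logic 77}, 729--765.
\item Pratt, V. (1979). Models of program logics. In \textit{20th Annual
Symposium on Foundations of Computer Science}, 115--122.
\item Pudl\'ak, P. and J. T\r{u}ma (1980). Every finite lattice can be embedded
in a finite partition lattice. \textit{Algebra Universalis 10}, 74--95.
\item Shi, C. (2025). Logic of (common or distributed) knowledge.
arXiv:2511.22385.
\item Whitman, P. (1946). Lattices, equivalence relations, and subgroups.
\textit{Bulletin of the American Mathematical Society 52}, 507--522.
\end{list}

\end{document}
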